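\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\JJ}{\mathcal{J}}
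\newcommand{\MM}{\mathcal{M}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\Cod}{\operatorname{Cod}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\ured}{\leq_{\mathrm{W}}}
\newcommand{\nured}{\nleq_{\mathrm{W}}}
\newcommand{\fopart}{{}^1}

\begin{document}

\title[First-order parts of the free set and thin set theorems]{On the first-order parts of the free set and thin set theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the free set and thin set theorems do not imply $\Sigma_2$ bounding, even when they are assumed for all exponents and combined with weak K\"onig's lemma. More generally, we give a decidable characterization of the Ramsey-like statements that imply $\Sigma_2$ bounding. For example, the thin set theorem with $k \geq 2$ colors does so for pairs exactly when $k \leq 3$, and for triples exactly when $k \leq 69$.
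\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the number-theoretic consequences of weak forms of Ramsey's theorem. The main benchmark for these is the bounding scheme $\BS^0_2$. Hirst \cite{Hirst} showed that over $\RCA_0$ it is equivalent to the infinite pigeonhole principle, and that it follows from Ramsey's theorem for pairs and two colors, $\RT^2_2$. After partial conservation results of Patey and Yokoyama \cite{PY} and of Le~Hou\'erou, Patey, and Yokoyama \cite{LPY}, Hwang recently proved that $\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA_0 + \BS^0_2$. (See Patey \cite[Section 1.1]{Patey-OVW}, where the same is obtained for the tree pigeonhole principle.)

Less is known about Friedman's free set and thin set theorems. Their systematic study began with Cholak, Giusto, Hirst, and Jockusch \cite{CGHJ}, and the question of whether they imply $\BS^0_2$ goes back to that paper. To our knowledge it has remained open, already for pairs. Work of Wang \cite{Wang}, Cholak and Patey \cite{CP}, and Liu and Patey \cite{LP} shows that these theorems are weak in many respects, but it does so using $\omega$-models, in which bounding always holds. Some variants with finitely many colors do imply bounding. Dorais, Dzhafarov, Hirst, Mileti, and Shafer \cite[Section 5]{DDHMS} proved this for the thin set theorem for pairs and three colors, and Miyata and Yokoyama \cite{MY} for the version with arbitrarily many colors. The closest negative result we know of concerns the rainbow Ramsey theorem for pairs, which is a consequence of the free set theorem for pairs \cite{Wang}. It follows from the existence of $2$-random reals \cite{CS}, and Slaman showed that the latter does not imply $\BS^0_2$. (See Belanger, Chong, Wang, Wong, and Yang \cite{BCWWY} for a stronger result.)

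In this paper, we answer the question in the negative, and we determine exactly which Ramsey-like statements imply $\BS^0_2$. We refer to Simpson \cite{Simpson} and to Dzhafarov and Mummert \cite{DM} for background on reverse mathematics and Weihrauch reducibility.

Our last application uses a notion of Dzhafarov, Solomon, and Yokoyama \cite{DSY}. They measure a problem $\PP$ by its \emph{first-order part} $\fopart\PP$, the strongest problem with numerical solutions that is Weihrauch reducible to $\PP$, and they compare this with the arithmetical consequences of $\PP$ as a theorem. For the pigeonhole principle, the relevant first-order problem is $\BWT_+$: given $k$ and $f : \omega \to k$, find a value that $f$ takes infinitely often. A numerical answer is read off a finite piece of a solution. So $\PP$ cannot solve $\BWT_+$ if such pieces remain extendible when $f$ stops taking the proposed value. (Compare the treatment of the thin set theorem for singletons in \cite[Section 3]{DSY}.) For the main theorems, we build finite instances of $\BWT_+$ on which a similar refutation can be repeated many times, with applications of Ramsey-like statements in between. In a countable nonstandard model, we can then refute every possible answer in turn.

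We now fix notation and state the results. We write $\omega$ for the standard natural numbers and $\N$ for the numbers of a theory or model. The scheme $\BS^0_2$ allows set parameters, and $\BS_2$ is its restriction to the language of first-order arithmetic. A $\forall\Pi^0_3$ sentence is the universal closure of a $\Pi^0_3$ formula, possibly with set variables. We identify $k$ with $\set{0,\ldots,k-1}$, and finite sets with increasing tuples. The collections of subsets of $X$ of size $n$, and of nonempty subsets of size at most $n$, are $[X]^n$ and $[X]^{\leq n}$. We write $X < Y$ if every element of $X$ is less than every element of $Y$.

The sets of binary strings of length $d$ and of length at most $d$ are $2^d$ and $2^{\leq d}$. We write $\varepsilon$ for the empty string, $\preceq$ for the prefix relation, $\lex$ for the lexicographic order, and $\sigma \wedge \tau$ for the longest common prefix of $\sigma$ and $\tau$.

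\begin{definition}
Fix $n \geq 1$.
\begin{enumerate}
\item A set $H$ is \emph{free} for $f : [\N]^n \to \N$ if $f(\vec{x}) \notin H \setminus \vec{x}$ for all $\vec{x} \in [H]^n$. It is \emph{thin} for $f$ if $f([H]^n) \neq \N$.
\item $\FS^n$ and $\TS^n$ assert that every such $f$ has an infinite free set and an infinite thin set, respectively. $\FS$ is $(\forall n)\FS^n$, and $\TS$ is $(\forall n)\TS^n$.
\item For $1 \leq \ell < k$, the statement $\RT^n_{k,\ell}$ asserts that for every $c : [\N]^n \to k$ there is an infinite $H$ with $|c([H]^n)| \leq \ell$. We write $\TS^n_k$ for $\RT^n_{k,k-1}$.
\end{enumerate}
\end{definition}

\noindent Removing one element from a free set leaves a thin set, so $\FS$ implies $\TS$. The next definition is the case of finitely many patterns of a notion due to Patey \cite{Patey-RL}.

\begin{definition}
Fix $n,k \geq 1$ in $\omega$.
\begin{enumerate}
\item A \emph{pattern} is a map $p : [m]^n \to k$, where $n \leq m \in \omega$. A coloring $c : [\N]^n \to k$ \emph{realizes} $p$ on $H$ if there are $x_0 < \cdots < x_{m-1}$ in $H$ with $c(\set{x_i : i \in s}) = p(s)$ for all $s \in [m]^n$.
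\item For finite sets $V$ and $W$ of patterns, $\RT^n_k(V,W)$ asserts that if $c : [\N]^n \to k$ realizes no member of $V$ on $\N$, then there is an infinite set on which $c$ realizes no member of $W$. We call such statements \emph{Ramsey-like}.
\end{enumerate}
\end{definition}

\noindent Examples include each $\RT^n_{k,\ell}$, the Erd\H{o}s--Moser theorem, and the ascending/descending sequence principle.

\begin{theorem}\label{thm:main}
There is a countable model $\MM$ of $\WKL_0 + \FS$ with the following properties.
\begin{enumerate}
\item $\BS_2$ fails in $\MM$.
\item Every true $\forall\Pi^0_3$ sentence holds in $\MM$.
\item Every Ramsey-like statement either holds in $\MM$ or implies $\BS^0_2$ over $\RCA_0$.
\end{enumerate}
Moreover, there is an algorithm that decides which alternative in {\upshape (3)} applies.
\end{theorem}

\begin{theorem}\label{thm:threshold}
There is a computable sequence $t_1,t_2,t_3,\ldots$, beginning $1,3,69$, such that for all $n \geq 1$ and $1 \leq \ell < k$ in $\omega$,
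\[
\RCA_0 + \RT^n_{k,\ell} \vdash \BS^0_2 \quad \text{if and only if} \quad \ell < t_n.
\]
\end{theorem}

In Section \ref{sec:walks} we extract from any failure of $\BS^0_2$ a classification of $n$-tuples into $t_n$ types, none of which an infinite set can avoid. In Sections \ref{sec:towers} and \ref{sec:model} we build a model in which every coloring with standard parameters depends only on these types on some infinite set. The two theorems are deduced in Section \ref{sec:cases}. Counting unavoidable types in this way is familiar from the theory of big Ramsey degrees, and from the work on cone avoidance in \cite{CP,Patey-RL}.

\section{Defining walks and their types}\label{sec:walks}

We regard an instance of $\BWT_+$ as a sequence of visits to the leaves of a finite binary tree. We also record how far toward the root one retreats between visits.

\begin{definition}
A \emph{walk} of \emph{depth} $d$ on a set $X$ is a pair of maps $w : X \to 2^d$ and $u : [X]^2 \to 2^{\leq d}$ such that
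\begin{itemize}
\item $u(x,y) \preceq w(x) \wedge w(y)$ for all $x < y$ in $X$;
\item $u(x,z) = u(x,y) \wedge u(y,z)$ for all $x < y < z$ in $X$.
\end{itemize}
The \emph{root} of a finite $Y \subseteq X$ with at least two elements is $u(\min Y,\max Y)$. The walk is \emph{transient} if $X$ is infinite and for every $v \in 2^d$ there is a $t$ such that $u(x,y) \npreceq v$ for all $x < y$ in $X$ above $t$.
\end{definition}

\noindent The strings $u(x,y)$ and $u(y,z)$ are both prefixes of $w(y)$, so $u(x,z)$ is the shorter of the two. In particular,
\begin{equation}\label{eq:mono}
x \leq x' < y' \leq y \implies u(x,y) \preceq u(x',y').
\end{equation}
Finitely many finite walks of the same depth can be \emph{concatenated}: place them one after another, and let $u$ be $\varepsilon$ on pairs from different walks.

A transient walk stays transient when restricted to an infinite subset. It visits each leaf only finitely often, so its existence contradicts $\BS^0_2$. The converse also holds.

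\begin{proposition}\label{prop:transient}
$\RCA_0$ proves that if $\BS^0_2$ fails then there is a transient walk on $\N$.
\end{proposition}

\begin{proof}
By Hirst's theorem, there are $b \geq 1$ and $f : \N \to 2^b$ such that $f$ takes each value only finitely often. Let $a$ be the number of strings of length $b$, and let $\pi_0$ list them without repetition. Obtain the list $\pi_{z+1}$ from $\pi_z$ by moving $f(z)$ to the end. Let $w(z)$ be the concatenation of the entries of $\pi_z$, and let $u(z,z+1)$ be the concatenation of those entries that precede $f(z)$. For $x < y$, let $u(x,y)$ be the longest common prefix of the strings $u(z,z+1)$ with $x \leq z < y$. This is a walk of depth $ab$.

Suppose $v \in 2^{ab}$ witnesses that the walk is not transient, and read $v$ as a list $v_0,\ldots,v_{a-1}$ of strings of length $b$. Fix $s \in 2^b$. Once $f$ has stopped taking the value $s$, the position of $s$ in $\pi_z$ never increases. By the $\Sigma^0_1$ least number principle, this position is eventually constant, say equal to $q$. From then on, $f(z)$ always has a position greater than $q$ in $\pi_z$. Hence $q < a-1$, and for all sufficiently large $x < y$ the string $u(x,y)$ has the entry $s$ in position $q$. One such string is a prefix of $v$, so $v_q = s$. Thus all $a$ strings of length $b$ occur among $v_0,\ldots,v_{a-2}$, which is impossible.
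\end{proof}

\begin{definition}
Let $\vec{x} = \seq{x_0,\ldots,x_{n-1}}$ be an increasing tuple in a walk, and write $w_i = w(x_i)$ and $u_{ij} = u(x_i,x_j)$.
\begin{enumerate}
\item The \emph{label} of $\vec{x}$ is $\lab(\vec{x}) = \seq{w_0,u_{01},w_1,u_{12},\ldots,w_{n-1}}$.
\item The \emph{type} of $\vec{x}$, denoted $\tp(\vec{x})$, is the list of the truth values of
\[
w_i \lex w_j, \qquad w_i \wedge w_j \preceq w_l, \qquad u_{ij} \preceq w_l, \qquad u_{ij} \preceq u_{lm},
\]
for all indices for which these are defined.
\item $T_n$ is the set of types of $n$-tuples in (standard) finite walks, and $t_n = |T_n|$.
\end{enumerate}
\end{definition}

\noindent The labels of $n$-tuples in depth $d$ are exactly the sequences $\seq{v_0,\sigma_0,\ldots,\sigma_{n-2},v_{n-1}}$ with $v_i \in 2^d$ and $\sigma_i \preceq v_i \wedge v_{i+1}$. The label of a tuple determines its type, and the type determines the types of all subtuples.

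\begin{lemma}\label{lem:compress}
$\RCA_0$ proves that every $n$-tuple in a walk has the same type as some $n$-tuple in a walk of depth at most $n^2$.
\end{lemma}

\begin{proof}
Let $S$ consist of the strings $w_i \wedge w_j$ for $i \leq j$ and $u_{ij}$ for $i < j$, so that $|S| \leq n^2$. From each of them, delete every bit whose position is not the length of a member of $S$. (Positions start at $0$.) This preserves proper extension between members of $S$. If $\sigma,\tau \in S$ are incomparable then $\sigma \wedge \tau$ has the form $w_i \wedge w_j$, so the first bit at which they differ is kept. Hence the operation preserves meets, the prefix relation and its negation, and the lexicographic order. It therefore yields a walk with the same type.
\end{proof}

\noindent It follows that $T_n$ is computable from $n$. It also follows that for standard $n$, every $n$-tuple in a walk in any model of $\RCA_0$ has its type in $T_n$.

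\begin{definition}
An \emph{embedding} of depth $h$ into depth $d$ is a pair of maps $\alpha : 2^{\leq h} \to 2^{\leq d}$ and $\beta : 2^h \to 2^d$ such that
\begin{itemize}
\item if $|\sigma| < h$, then $\alpha(\sigma 0)$ and $\alpha(\sigma 1)$ are incomparable extensions of $\alpha(\sigma)$, and $\alpha(\sigma 0) \lex \alpha(\sigma 1)$;
\item $\alpha(v) \preceq \beta(v)$ for all $v \in 2^h$.
\end{itemize}
The \emph{image} of a walk $(w,u)$ of depth $h$ is the walk $(\beta \circ w,\alpha \circ u)$. Images of labels are defined in the same way.
\end{definition}

\begin{lemma}\label{lem:embed}
$\RCA_0$ proves that each tuple has the same type in a walk as in its image under an embedding.
\end{lemma}

\begin{proof}
The map $\alpha$ preserves proper extension, incomparability, and the lexicographic order of incomparable strings. So $\sigma \preceq \tau$ is equivalent to $\alpha(\sigma) \preceq \alpha(\tau)$. For leaves $v$ and $v'$, it also follows that $\sigma \preceq v$ is equivalent to $\alpha(\sigma) \preceq \beta(v)$, and $v \lex v'$ to $\beta(v) \lex \beta(v')$.

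It remains to consider the relation $v \wedge v' \preceq v''$. If the three leaves are not distinct, it is decided by the equalities among them. If they are distinct, it fails for exactly one choice of which leaf plays the role of $v''$, because the tree is binary. For this choice, $\alpha(v \wedge v')$ is a prefix of $\beta(v)$ and $\beta(v')$ but not of $\beta(v'')$. So the relation fails for the same choice among the images, and hence for no other.
\end{proof}

We can now show that no type can be avoided.

\begin{theorem}\label{thm:unavoid}
For all $n \geq 1$ and $\tau \in T_n$, $\RCA_0$ proves that every transient walk contains a tuple of type $\tau$.
\end{theorem}

\begin{proof}
By a \emph{copy} of a finite walk $P$ we mean an embedding together with a tuple whose label is the image of the label of $P$. We show, by external induction on the depth $h$ of a nonempty finite walk $P$, that $\RCA_0$ proves that every transient walk contains a copy of $P$. This suffices by Lemma \ref{lem:embed}.

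Cut $P$ between every two consecutive points whose $u$-value is $\varepsilon$, and call the pieces $P_0 < \cdots < P_{r-1}$. Pairs from different pieces have $u$-value $\varepsilon$. Now argue in $\RCA_0$, and fix a transient walk $(w,u)$ of depth $d$. We first define finite sets called \emph{units}, each carrying some \emph{data}, and check that every tail of the walk contains a unit.

If $h = 0$, each piece is a single point. In this case a unit is a singleton $\set{x}$, and its data is $w(x)$.

If $h > 0$, all strings occurring in $P_j$ begin with the same bit $b_j$. Erasing this bit gives a walk $P_j^-$ of depth $h-1$. Let $Q$ be the concatenation of $P_0^-,\ldots,P_{r-1}^-$ and one further point. Then $Q$ has root $\varepsilon$, so a copy of $Q$ with embedding $(\alpha,\beta)$ has root $\alpha(\varepsilon)$. A unit is the union of two copies of $Q$ with incomparable roots. Its data consists of their embeddings $(\alpha^0,\beta^0)$ and $(\alpha^1,\beta^1)$, numbered so that $\alpha^0(\varepsilon) \lex \alpha^1(\varepsilon)$.

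To find a unit in a given tail, note that by the inductive hypothesis there are copies of $Q$ arbitrarily far out. By $\Sigma^0_1$ induction, some copy in the tail has a root $\rho'$ of greatest possible length. Applying transience to a leaf that extends $\rho'$, we find a later copy whose root $\rho''$ is not a prefix of $\rho'$. Since $|\rho''| \leq |\rho'|$, the two roots are incomparable.

In either case, $\Sigma^0_1$ induction gives units $U_0 < \cdots < U_{N-1}$ for any $N$. Let $z_i = \min U_i$, and color each pair $i < j$ by $u(z_i,z_j)$ together with the data of $U_i$. The number of colors is bounded independently of $N$. So by the finite Ramsey theorem, after renumbering we have units $U_0 < \cdots < U_{2r-1}$ and a string $\rho$ such that $u(z_i,z_j) = \rho$ for all $i < j < 2r$, and all units except perhaps the last have the same data. If $x \in U_{2i}$ and $y \in U_{2j}$ with $i < j < r$, then
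\[
z_{2i} \leq x < z_{2i+1} < z_{2j} \leq y < z_{2j+1},
\]
and so $u(x,y) = \rho$ by \eqref{eq:mono}. Also, $\rho$ is a prefix of every string occurring in $U_0$.

If $h = 0$, let $\alpha(\varepsilon) = \rho$ and $\beta(\varepsilon) = w(z_0)$. The points $z_0,z_2,\ldots,z_{2r-2}$ then form a copy of $P$. If $h > 0$, let $\alpha(\varepsilon) = \rho$, $\alpha(b\sigma) = \alpha^b(\sigma)$, and $\beta(bv) = \beta^b(v)$. This is an embedding. For each $j < r$, take the points corresponding to $P_j^-$ in the copy of $Q$ numbered $b_j$ in $U_{2j}$. Together these form a copy of $P$.
\end{proof}

\section{Towers and canonical colorings}\label{sec:towers}

In this section we prove the partition theorems needed for the model. We work in the standard natural numbers, and none of the arguments has to be formalized. The following is an effective version of a notion used by Patey and Yokoyama~\cite{PY}.

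\begin{definition}
A \emph{largeness notion} is a computable family $\LL$ of finite subsets of $\omega$, each with at least two elements, such that $\LL$ is closed under finite supersets and every infinite set has a subset in $\LL$.
\end{definition}

Largeness notions are closed under finite intersections. We use two further operations.
\begin{itemize}
\item The \emph{diagonal} of a uniformly computable sequence $\seq{\LL_m : m \in \omega}$ of largeness notions consists of the nonempty finite $F$ that belong to $\LL_m$ for all $m \leq \min F$.
\item $\LL^+$ consists of the finite sets containing some $a_0 < \cdots < a_{2r}$ such that every finite set that meets all the intervals $[a_{2j},a_{2j+2})$, $j < r$, belongs to $\LL$.
\end{itemize}
Both are largeness notions, the second by K\"onig's lemma, and $\LL^+ \subseteq \LL$. All three operations are effective on indices.

\begin{definition}
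Fix a walk of depth $d$ and a largeness notion $\LL$. By downward recursion on $\sigma \in 2^{\leq d}$, an \emph{$\LL$-tower over $\sigma$} is a subset of the domain that is a union of nonempty \emph{parts} $Y_0 < \cdots < Y_{r-1}$ such that:
\begin{enumerate}[label=(T\arabic*)]
\item $u(x,y) = \sigma$ whenever $x$ and $y$ lie in different parts;
\item if $|\sigma| = d$ then each $Y_j$ is a singleton, and otherwise $Y_j$ is an $\LL$-tower over $\sigma 0$ for even $j$ and over $\sigma 1$ for odd $j$;
\item $\set{\min Y_j : j < r} \in \LL$.
\end{enumerate}
Its \emph{height} is $d - |\sigma|$. An \emph{infinite $\LL$-tower over $\sigma$} is a union of parts $Y_0 < Y_1 < \cdots$ satisfying (T1) and (T2).
\end{definition}

\noindent Towers are finite unless we say otherwise. They are labeled analogues of the nested large sets used in \cite{PY,LPY}. An infinite $\LL$-tower has an initial segment that is an $\LL$-tower. Since a tower has at least two parts, an $\LL$-tower over $\sigma$ contains one over every extension of $\sigma$ in $2^{\leq d}$. Erasing the prefix $\sigma$ turns a tower over $\sigma$ into a tower over $\varepsilon$ of the same height, and changes no types. Finally, a tower $Y$ for the diagonal of $\seq{\LL_m : m \in \omega}$ is an $\LL_m$-tower for all $m \leq \min Y$.

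Our first step is to make a coloring depend only on labels. This costs no height.

\begin{proposition}\label{prop:labels}
Fix $d,n \in \omega$, $k \geq 1$, $\sigma \in 2^{\leq d}$, and a largeness notion $\LL$. From these we can effectively find a largeness notion $\KK$ with the following property. If $Y$ is a $\KK$-tower over $\sigma$ in a walk of depth $d$ and $c : [Y]^{\leq n} \to k$, then $Y$ contains an $\LL$-tower over $\sigma$ on which $c$ depends only on labels.
\end{proposition}

\begin{proof}
Fix $d$. Let $\mathrm{Fin}(\sigma)$ be the assertion for $\sigma$ and all $n$, $k$, and $\LL$. Let $\mathrm{Inf}(\sigma)$ be the same assertion, including effectivity, with infinite towers in both the hypothesis and the conclusion. If $|\sigma| = d$, all tuples of a given size in a tower over $\sigma$ have the same label, so $\mathrm{Inf}(\sigma)$ follows from Ramsey's theorem. It therefore suffices to prove the two implications below.

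\medskip
\emph{$\mathrm{Inf}(\sigma)$ implies $\mathrm{Fin}(\sigma)$.} Let $\JJ$ be given by $\mathrm{Inf}(\sigma)$ for $n$, $k$, and $\LL$. For $a_0 < \cdots < a_{2r}$, a \emph{configuration} consists of nonempty sets $Y_j \subseteq [a_{2j},a_{2j+2})$ for $j < r$, a walk of depth $d$ on their union for which they satisfy (T1) and (T2) with $\JJ$ in place of $\LL$, and a $k$-coloring of the tuples of size at most $n$ from this union. The configuration is \emph{bad} if it contains no $\LL$-tower over $\sigma$ on which the coloring depends only on labels. Call $a_0 < \cdots < a_{2r}$ \emph{sufficient} if it has no bad configuration. This is decidable.

Every infinite set has a sufficient initial segment. Otherwise, the bad configurations for its initial segments would form an infinite, finitely branching tree under restriction. A path through this tree is a colored infinite $\JJ$-tower. By $\mathrm{Inf}(\sigma)$, it contains an infinite $\LL$-tower on which the coloring depends only on labels, and hence a finite one. This lies in one of the bad configurations, a contradiction.

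So the members of $\JJ$ with a sufficient subset form a largeness notion $\KK$. Given a $\KK$-tower over $\sigma$, take a sufficient $a_0 < \cdots < a_{2r}$ among the minima of its parts. Each interval $[a_{2j},a_{2j+2})$ contains two consecutive parts, one of which can serve as $Y_j$. The resulting configuration is not bad, as required.

\medskip
\emph{$\mathrm{Fin}(\sigma 0)$ and $\mathrm{Fin}(\sigma 1)$ imply $\mathrm{Inf}(\sigma)$.} We use induction on $n$, for all $k$ at once. For $n = 0$, take $\KK = \LL$. For $n > 0$, let $\Lambda$ be the finite set of labels in depth $d$ of tuples of size at most $n$. Let $\JJ$ be given by the inductive hypothesis for $n-1$, $k^{2|\Lambda|}$, and $\LL$. Let $\KK_m$ be the intersection of the notions given by $\mathrm{Fin}(\sigma 0)$ and $\mathrm{Fin}(\sigma 1)$ for $n$, $k^{2^m}$, and $\JJ$. Let $\KK$ be the diagonal of the $\KK_m$.

Suppose $Y$ is an infinite $\KK$-tower over $\sigma$ with parts $Y_j$, and let $c : [Y]^{\leq n} \to k$. Extend $c$ by $0$ to larger finite sets. Color each $\vec{y} \in [Y_j]^{\leq n}$ by the function $\vec{x} \mapsto c(\vec{x} \cup \vec{y})$, where $\vec{x}$ ranges over all subsets of $Y_0 \cup \cdots \cup Y_{j-1}$. This uses at most $k^{2^m}$ colors, where $m = \min Y_j$. So there are a $\JJ$-tower $Y_j' \subseteq Y_j$, over the same string as $Y_j$, and a function $c_j$ such that
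\[
c(\vec{x} \cup \vec{y}) = c_j(\vec{x},\lab(\vec{y}))
\]
for all such $\vec{x}$ and all $\vec{y} \in [Y_j']^{\leq n}$. Extend $c_j$ by $0$ to all pairs $(\vec{x},\lambda)$ with $\vec{x} \subseteq Y$ finite and $\lambda \in \Lambda$.

Let $c^0$ and $c^1$ be cluster points, in the product topology, of the sequences $\seq{c_{2j} : j \in \omega}$ and $\seq{c_{2j+1} : j \in \omega}$. Choose $j_0 < j_1 < \cdots$ with $j_i \equiv i \pmod 2$ such that $c_{j_i}(\vec{x},\lambda) = c^{\,i \bmod 2}(\vec{x},\lambda)$ for all $\lambda \in \Lambda$ and all $\vec{x} \subseteq \bigcup_{l < i} Y'_{j_l}$. Then $Y' = \bigcup_i Y'_{j_i}$ is an infinite $\JJ$-tower over $\sigma$. By the choice of $\JJ$, it contains an infinite $\LL$-tower $Z$ over $\sigma$ such that the coloring
\[
\vec{x} \mapsto \seq{c^b(\vec{x},\lambda) : b < 2,\ \lambda \in \Lambda}
\]
of $[Z]^{\leq n-1}$ depends only on labels.

Write any tuple in $[Z]^{\leq n}$ as $\vec{x} \cup \vec{y}$, where $\vec{y}$ is its intersection with the last part of $Y'$ that it meets. If this part is a tower over $\sigma b$, the color of the tuple is $c^b(\vec{x},\lab(\vec{y}))$. The tuple is divided at its last consecutive pair with $u$-value $\sigma$, and $\vec{x}$ is empty if there is no such pair. So its label determines $b$, the label of $\vec{y}$, and the label of $\vec{x}$ when $\vec{x}$ is nonempty. Hence its label determines its color.
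\end{proof}

To pass from labels to types, we use the Ramsey theorem for leaves of binary trees. The \emph{shape} of a sequence $\seq{y_0,\ldots,y_{m-1}}$ of strings of equal length, with repetitions allowed, is the list of the truth values of $y_i \lex y_j$ and $y_i \wedge y_j \preceq y_l$. A map $\gamma : 2^{\leq h} \to 2^{\leq d}$ is \emph{regular} if it sends $2^h$ into $2^d$, and $\gamma(\rho)b \preceq \gamma(\rho b)$ whenever $|\rho| < h$ and $b < 2$. Regular maps preserve meets.

\begin{theorem}[Milliken \cite{Milliken}; see Bodirsky \cite{Bodirsky}]\label{thm:leaves}
Fix $m,k \geq 1$ and $h \in \omega$. For all sufficiently large $d$ and every $\chi : (2^d)^m \to k$, there is a regular $\gamma : 2^{\leq h} \to 2^{\leq d}$ such that for $y_0,\ldots,y_{m-1} \in 2^h$, the value $\chi(\gamma(y_0),\ldots,\gamma(y_{m-1}))$ depends only on the shape of $\seq{y_0,\ldots,y_{m-1}}$.
\end{theorem}

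\noindent This is the Ramsey property of finite convexly ordered binary branching $C$-relations, applied once for each of the finitely many shapes.

\begin{lemma}\label{lem:types}
Fix $n,k \geq 1$ and $h \in \omega$. For all sufficiently large $d$ and every $k$-coloring $\chi$ of the labels of $n$-tuples in depth $d$, there is an embedding of depth $h$ into depth $d$ under which labels of the same type have images of the same color.
\end{lemma}

\begin{proof}
We code nodes by leaves. For $\sigma = b_0 \cdots b_{p-1} \in 2^{\leq h}$, let $\widehat{\sigma} = 0b_0 \cdots 0b_{p-1}$, and let $\sigma^\bullet$ be $\widehat{\sigma}1$ padded with zeros to length $2h+1$. For $v \in 2^h$, let $v^\circ = \widehat{v}0$. If $\sigma \preceq v$ then $\sigma^\bullet \wedge v^\circ = \widehat{\sigma}$. To a label $\lambda = \seq{v_0,\sigma_0,\ldots,\sigma_{n-2},v_{n-1}}$ in depth $h$, associate the sequence of leaves $\lambda^* = \seq{v_0^\circ,\sigma_0^\bullet,\ldots,\sigma_{n-2}^\bullet,v_{n-1}^\circ}$.

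The type of $\lambda$ determines the shape of $\lambda^*$. To see this, consider the ordered binary tree whose vertices are the $v_l^\circ$ and their meets, with a stem leading to its first vertex. This tree, with its leaves indexed by the numbers $l$, is determined up to isomorphism by the shape of $\seq{v_0,\ldots,v_{n-1}}$. Its vertices have odd length. So $\widehat{\sigma}_i$ is not a vertex, and lies on the edge or stem that leads to exactly those leaves $v_l^\circ$ with $\sigma_i \preceq v_l$. The leaf $\sigma_i^\bullet$ branches off to the right at this point. Along any one edge or the stem, the order of these points and the coincidences among them are given by the relations $\sigma_i \preceq \sigma_j$. All of this information is part of the type of $\lambda$.

Now color a sequence $\seq{y_0,z_0,\ldots,z_{n-2},y_{n-1}}$ from $2^d$ by
\[
\chi(\seq{y_0,\ z_0 \wedge y_0,\ \ldots,\ z_{n-2} \wedge y_{n-2},\ y_{n-1}})
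\]
if the argument is a label, and by $0$ otherwise. Let $\gamma : 2^{\leq 2h+1} \to 2^{\leq d}$ be given by Theorem \ref{thm:leaves}, and define an embedding by $\alpha(\sigma) = \gamma(\widehat{\sigma})$ and $\beta(v) = \gamma(v^\circ)$. Since $\gamma(\sigma_i^\bullet) \wedge \gamma(v_i^\circ) = \alpha(\sigma_i)$, the $\chi$-color of the image of $\lambda$ is the new color of $\gamma(\lambda^*)$. This depends only on the shape of $\lambda^*$.
\end{proof}

The last lemma of this section says that every embedding can be followed inside a tower.

\begin{lemma}\label{lem:follow}
Let $X$ be an $\LL^+$-tower over $\varepsilon$ in a walk $(w,u)$ of depth $d$, and let $(\alpha,\beta)$ be an embedding of depth $h$ into depth $d$. There are $Y \subseteq X$ and a walk of depth $h$ on $Y$ whose image is the restriction of $(w,u)$ to $Y$, and in which $Y$ is an $\LL$-tower over $\varepsilon$.
\end{lemma}

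\begin{proof}
We show by downward induction on $\sigma \in 2^{\leq h}$ that every $\LL^+$-tower $Z$ over $\alpha(\sigma)$ contains the image of an $\LL$-tower over $\sigma$. This suffices because $X$ contains an $\LL^+$-tower over $\alpha(\varepsilon)$.

Choose $a_0 < \cdots < a_{2r}$ among the minima of the parts of $Z$, as in the definition of $\LL^+$. For each $j < r$, the interval $[a_{2j},a_{2j+2})$ contains two consecutive parts. If $|\sigma| < h$, let $b = j \bmod 2$. One of the two parts contains an $\LL^+$-tower over $\alpha(\sigma b)$, and hence the image $Y_j$ of an $\LL$-tower over $\sigma b$. If $|\sigma| = h$, one of them contains a point $y$ with $w(y) = \beta(\sigma)$, and we let $Y_j = \set{y}$. Points of different $Y_j$ lie in different parts of $Z$, so their $u$-value is $\alpha(\sigma)$. Moreover, $\set{\min Y_j : j < r} \in \LL$. Thus $\bigcup_{j<r} Y_j$, with the walk $(\beta^{-1} \circ w,\alpha^{-1} \circ u)$, is an $\LL$-tower over $\sigma$.
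\end{proof}

\section{Building the model}\label{sec:model}

We obtain the model as a cut, by the method of indicators of Kirby and Paris \cite{KP} and Paris \cite{Paris}. Our handling of $\forall\Pi^0_3$ sentences is adapted from \cite{PY}.

By coding and the normal form theorem, every $\forall\Pi^0_3$ sentence is equivalent over $\RCA_0$ to one of the form $(\forall Z)(\exists x)(\forall y)\,\theta(x,Z \res y)$, where $\theta$ is a bounded first-order formula. Let $\theta_0,\theta_1,\ldots$ list the formulas $\theta$ for which this sentence is true.

\begin{definition}
Let $X$ be a nonempty finite subset of the domain of a walk. It is \emph{$0$-dense} if $|X| \geq 2$. It is \emph{$(e+1)$-dense} if all of the following hold.
\begin{enumerate}[label=(D\arabic*)]
\item $X$ has two $e$-dense subsets with incomparable roots.
\item For every set $E$ with $|E| \leq \min X$, there is an $e$-dense $Y \subseteq X$ with $E \cap [\min Y,\max Y] = \emptyset$.
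\item For all $1 \leq n,k \leq e$ and $c : [X]^n \to k$, there is an $e$-dense $Y \subseteq X$ on which $c$ depends only on types.
\item For all $1 \leq n \leq \min X$ and $f : [X]^n \to \omega$, there is an $e$-dense $Y \subseteq X$ that is free for $f$.
\item For all $i \leq e$ and all finite $Z$, there are an $e$-dense $Y \subseteq X$ and an $x < \min Y$ such that $\theta_i(x,Z \res y)$ holds for all $y \leq \max Y$.
\end{enumerate}
\end{definition}

\noindent By induction on $e$, every $e$-dense set has at least two elements, and whether $X$ is $e$-dense depends only on the set $X$ and its type.

\begin{proposition}\label{prop:dense}
For every $e$ there are $h \in \omega$ and a largeness notion $\LL$ such that every $\LL$-tower of height $h$ is $e$-dense.
\end{proposition}

\begin{proof}
For $e = 0$, any $h$ and $\LL$ will do. Suppose $h$ and $\LL$ work for $e$. Choose $d > h$ large enough for Lemma \ref{lem:types} to apply to $h$ and all $1 \leq n,k \leq e$. For each $m$, let $\KK_m$ be given by Proposition \ref{prop:labels} for depth $d$, the string $\varepsilon$, tuples of size at most $m+e+1$, $2^{m+e+1}$ colors, and the notion $\LL^+$.

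For $i \leq e$, let $\mathcal{G}_i$ consist of the finite sets $F$ such that for every $Z \subseteq \omega$ there are $a < b$ in $F$ and $x < a$ with $(\forall y \leq b)\,\theta_i(x,Z \res y)$. Only $Z \res \max F$ matters here, so $\mathcal{G}_i$ is computable. Given an infinite set $A$, the choice of $\theta_i$ provides such $a,b \in A$ for each $Z$. By compactness of $2^\omega$, a finite subset of $A$ serves for all $Z$. So $\mathcal{G}_i$ is a largeness notion.

Let $\KK$ be the intersection of $\LL$, the diagonal of the $\KK_m$, the notions $\mathcal{G}_0,\ldots,\mathcal{G}_e$, and $\set{F : |F| > \min F + 1}$. We show that every $\KK$-tower $X$ of height $d$ is $(e+1)$-dense. We may assume that $X$ is a tower over $\varepsilon$. Each of its parts contains an $\LL$-tower of height $h$, and hence an $e$-dense set.

For (D1), take $e$-dense subsets of the first two parts. Their roots begin with $0$ and $1$, respectively. For (D2), note that $X$ has more than $\min X$ parts, so the interval spanned by one of them misses $E$. For (D5), apply the definition of $\mathcal{G}_i$ to the set of minima of the parts, and take an $e$-dense subset of the part that begins at $a$. This part lies below $b$.

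For (D3), the choice of $\KK_0$ gives an $\LL^+$-tower $X' \subseteq X$ over $\varepsilon$ and a $k$-coloring $\chi$ of labels such that $c = \chi \circ \lab$ on $[X']^n$. Take an embedding for $\chi$ from Lemma \ref{lem:types}, and then a set $Y \subseteq X'$ from Lemma \ref{lem:follow}. In the new walk on $Y$, the set $Y$ is $e$-dense and $c$ depends only on types. By Lemma \ref{lem:embed}, the same holds in the original walk.

For (D4), color each $\vec{x} = \seq{x_0,\ldots,x_n} \in [X]^{n+1}$ by the set
\[
\set{i \leq n : f(\vec{x} \setminus \set{x_i}) = x_i}.
\]
Since $X$ is a $\KK_n$-tower, this coloring depends only on labels on some $\LL^+$-tower $X' \subseteq X$ over $\varepsilon$. The recursive decomposition of $X'$ divides it into consecutive towers of height $0$. Form $X''$ by keeping the first, third, fifth, and subsequent odd-numbered points of each of these. No minimum changes, and by the definition of $\LL^+$ what remains of each tower of height $0$ is in $\LL$. So $X''$ is an $\LL$-tower of height $d$, and it has an $e$-dense subset.

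We claim that $X''$ is free for $f$. If not, then $f(\vec{x} \setminus \set{x_i}) = x_i$ for some $\vec{x} \in [X'']^{n+1}$ and $i \leq n$. The point $x_i$ has a discarded neighbor $x'$ in its tower of height $0$. These two points have the same $w$-value, which is also the $u$-value of the pair they form. So replacing $x_i$ by $x'$ changes neither its position in $\vec{x}$ nor the label of $\vec{x}$. The color is therefore unchanged, and $f(\vec{x} \setminus \set{x_i}) = x'$, a contradiction.
\end{proof}

Let $M$ be a model of Peano arithmetic. A \emph{cut} is a nonempty proper initial segment $I$ of $M$ that is closed under successor. It is \emph{semiregular} if $E \cap I$ is bounded in $I$ for every $M$-finite set $E$ with $|E| \in I$. We write $\Cod(M/I)$ for the collection of all sets $E \cap I$ with $E$ an $M$-finite set.

\begin{theorem}[Kirby and Paris \cite{KP}; see Simpson \cite{Simpson}, Section IX.3]\label{thm:KP}
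If $I$ is a semiregular cut in $M$, then $I$ is closed under the primitive recursive functions and $(I,\Cod(M/I)) \models \WKL_0$.
\end{theorem}

\begin{theorem}\label{thm:model}
There is a countable model $\MM$ of $\WKL_0 + \FS$ and of all true $\forall\Pi^0_3$ sentences, in which $\BS_2$ fails, and which contains a transient walk with the following property. For all standard $n,k \geq 1$ and every $c : [\N]^n \to k$ in $\MM$, there is an infinite subset of the domain of the walk, also in $\MM$, on which $c$ depends only on types.
\end{theorem}

\begin{proof}
To make bounding fail without set parameters, we start from a tower that is built effectively. Given $d$ and an index $p$ for a largeness notion $\LL$, we build an $\LL$-tower over $\sigma \in 2^{\leq d}$ by building its parts in order, recursively, and stopping as soon as the set of their minima is found to be in $\LL$. By downward induction on $\sigma$, this process terminates.

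Run the process for $\sigma = \varepsilon$ in stages, beginning at stage $p+d+1$. At stage $s$, we either perform one step of a pending membership test for $\LL$, or add $s$ as the next point. When a point is added, its $w$-value and its $u$-values with all earlier points are determined. Call the resulting walk $G(p,d)$. For arbitrary $p$ and $d$, the restriction of $G(p,d)$ to $[0,s]$ is a primitive recursive function of $p$, $d$, and $s$. By Proposition \ref{prop:dense}, for every $e$ there are $p$ and $d$ such that the domain of $G(p,d)$ is finite and $e$-dense.

Expand the standard model of arithmetic by a predicate for density, and let $M$ be a countable proper elementary extension. Fix a nonstandard $e \in M$, and $p,d \in M$ such that the walk $G(p,d) = (w,u)$ has an $M$-finite, $e$-dense domain $X_0$. Note that $p,d < \min X_0$. We choose $M$-finite sets $X_0 \supseteq X_1 \supseteq \cdots$, indexed by $\omega$, so that $X_s$ is $(e-s)$-dense. There are countably many requirements of the following kinds, and we consider each at infinitely many stages $s$.
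\begin{enumerate}
\item For $v \in 2^d$ in $M$, use (D1) to ensure that the root of $X_{s+1}$ is not a prefix of~$v$.
\item For an $M$-finite set $E$, if $|E| \leq \min X_s$, use (D2) to ensure that $E$ misses $[\min X_{s+1},\max X_{s+1}]$.
\item For standard $n,k \geq 1$ and an $M$-finite $c : [X_0]^n \to k$, use (D3) to ensure that $c$ depends only on types on $X_{s+1}$.
\item For $n \geq 1$ in $M$ and an $M$-finite function $f$ on $[X_0]^n$, if $n \leq \min X_s$, use (D4) to ensure that $X_{s+1}$ is free for $f$.
\item For standard $i$ and an $M$-finite set $Z$, choose $X_{s+1}$ as in (D5).
\end{enumerate}
These choices are possible by elementarity, since $e-s-1$ is nonstandard. If the side condition in (2) or (4) fails, let $X_{s+1}$ be any $(e-s-1)$-dense subset of $X_s$.

Let $I = \set{x \in M : (\exists s \in \omega)[x \leq \min X_s]}$. By requirement (2) for singletons, the sequence of minima is not eventually constant. So $I$ is a cut and each $X_s \cap I$ is cofinal in $I$. Also, every element of $I$ is less than every $\max X_s$. Requirement (2) now shows that $I$ is semiregular. By Theorem \ref{thm:KP}, $\MM = (I,\Cod(M/I))$ satisfies $\WKL_0$.

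Since $p,d \in I$, the restriction of $(w,u)$ to $X = X_0 \cap I$ is a walk in $\MM$, and it is $\Delta_1$-definable in $I$ from $p$ and $d$. Suppose requirement (1) for $v$ is met at stage $s$. If $x < y$ are elements of $X$ above $\min X_{s+1}$, then by \eqref{eq:mono} the string $u(x,y)$ extends the root of $X_{s+1}$, so it is not a prefix of $v$. Thus the walk is transient. In particular,
\[
I \models (\forall v \in 2^d)(\exists t)(\forall x > t)[x \in X \to w(x) \neq v].
\]
No single $t$ works for all $v$, because $X$ is cofinal in $I$. So $\BS_2$ fails.

Every function on $[\N]^n$ in $\MM$ agrees on $[X]^n$ with an $M$-finite function on $[X_0]^n$. Indeed, take an $M$-finite set coding its graph, and send each tuple to the least value paired with it, or to $0$ if there is none. For a $k$-coloring, also replace values that are at least $k$ by $0$. So requirement (3) gives the stated property of the walk. Requirement (4) gives $\FS$, since every $n \in I$ is at most $\min X_s$ for all large $s$. Finally, requirement (5) gives, for each standard $i$ and each $Z$ in $\MM$, an $x \in I$ such that $\theta_i(x,Z \res y)$ holds for all $y \in I$. Hence $\MM$ satisfies every true $\forall\Pi^0_3$ sentence.
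\end{proof}

\section{Classification and case studies}\label{sec:cases}

For the rest of the paper, $\MM$ is the model of Theorem \ref{thm:model}. We first describe the Ramsey-like statements that it satisfies.

\begin{definition}
A function $g : T_n \to k$ \emph{generates} a pattern $p : [m]^n \to k$ if there is a walk on $m$ for which $p = g \circ \tp$. An \emph{obstruction} to $\RT^n_k(V,W)$ is a function $g : T_n \to k$ that generates some member of $W$ and no member of $V$.
\end{definition}

\begin{theorem}\label{thm:class}
The following are equivalent for every Ramsey-like statement $\PP$.
\begin{enumerate}
\item $\RCA_0 + \PP \vdash \BS^0_2$.
\item $\PP$ fails in $\MM$.
\item There is an obstruction to $\PP$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\PP$ be $\RT^n_k(V,W)$. Consider a transient walk in a model of $\RCA_0$, an infinite subset $H$ of its domain in that model, and a function $g : T_n \to k$. By Lemma \ref{lem:compress} and Theorem \ref{thm:unavoid}, for standard $m$ the types of the $m$-tuples from $H$ are exactly the members of $T_m$. Therefore
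\begin{equation}\label{eq:patterns}
\text{$g \circ \tp$ realizes a pattern on $H$ if and only if $g$ generates it.}
\end{equation}

That (1) implies (2) is immediate. Assume (2), and let $c$ be a counterexample to $\PP$ in $\MM$. By Theorem \ref{thm:model}, there are an infinite subset $H$ of the domain of the transient walk of $\MM$ and a function $g : T_n \to k$ such that $c = g \circ \tp$ on $[H]^n$. On $H$, the coloring $c$ realizes some member of $W$ and no member of $V$. By \eqref{eq:patterns}, $g$ is an obstruction.

Finally, let $g$ be an obstruction, and consider any model of $\RCA_0$ in which $\BS^0_2$ fails. By Proposition \ref{prop:transient}, it has a transient walk on $\N$. By \eqref{eq:patterns}, the coloring $g \circ \tp$ realizes no member of $V$, and realizes a member of $W$ on every infinite set. So $\PP$ fails in this model. Thus (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
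Parts (1)--(3) follow from Theorems \ref{thm:model} and \ref{thm:class}. There are finitely many functions $g : T_n \to k$. By Lemma \ref{lem:compress}, to test whether $g$ generates a pattern on $m$ it is enough to inspect walks of depth at most $m^2$. So the existence of an obstruction is decidable.
\end{proof}

Because a single model serves for all statements, bounding cannot arise from combining them.

\begin{corollary}
Let $\Gamma$ be a set of Ramsey-like statements. If $\WKL_0 + \FS + \Gamma$ proves $\BS_2$, then some member of $\Gamma$ implies $\BS^0_2$ over $\RCA_0$.
\end{corollary}

Our first case study is the thin set theorem with finitely many colors.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The statement $\RT^n_{k,\ell}$ is $\RT^n_k(\emptyset,W)$, where $W$ consists of the patterns on at most $n(\ell+1)$ points that use more than $\ell$ colors. An obstruction must take more than $\ell$ values. Conversely, suppose $g$ takes more than $\ell$ values, and choose $\ell+1$ walks on $n$ points whose types receive different colors. Pad their leaves with zeros so that the depths agree, which changes no types, and concatenate them. This shows that $g$ generates a member of $W$. Since $\ell < k$, an obstruction exists exactly when $\ell < t_n$.

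It remains to count. Clearly $t_1 = 1$. The type of a pair records only whether $w_0 \lex w_1$, $w_0 = w_1$, or $w_1 \lex w_0$, so $t_2 = 3$.

For triples, the sequence $\seq{w_0,w_1,w_2}$ has $19$ possible shapes. There is one with a single value, there are six with two values, and there are twelve with three values (six orders, each with two trees). The strings $u_{01}$ and $u_{12}$ are comparable, and the shorter one is $u_{02}$, which is a prefix of all three leaves. So the type is determined by the shape, by how $u_{01}$ and $u_{12}$ compare, and by whether both are prefixes of all three leaves.

If both are, then every shape is compatible with each of $u_{01} \prec u_{12}$, $u_{01} = u_{12}$, and $u_{12} \prec u_{01}$. This gives $57$ types. If $u_{01} \npreceq w_2$, then $u_{12} \prec u_{01}$. This can be arranged exactly when $w_0 \wedge w_1 \npreceq w_2$, which holds for two shapes with two values and four shapes with three values. The case $u_{12} \npreceq w_0$ is symmetric. Hence $t_3 = 57 + 6 + 6 = 69$.
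\end{proof}

\noindent Thus $\TS^2_3$ and $\TS^3_{69}$ imply $\BS^0_2$, while $\TS^2_4$ and $\TS^3_{70}$ hold in $\MM$.

For pairs, Theorem \ref{thm:class} also gives a common explanation of some known lower bounds. Call $c : [\N]^2 \to 2$ \emph{transitive} on $H$ if $c(x,y) = c(y,z)$ implies $c(x,z) = c(x,y)$ for all $x < y < z$ in $H$. The Erd\H{o}s--Moser theorem says that every $c$ is transitive on an infinite set. Coloring a pair by whether $w_0 = w_1$ is an obstruction, as a walk with successive leaves $0,1,0$ shows. This recovers a result of Kreuzer \cite{Kreuzer}. The ascending/descending sequence principle is equivalent to Ramsey's theorem for transitive $2$-colorings. Coloring a pair by whether $w_1 \lex w_0$ is an obstruction to the latter, and this recovers a result of Hirschfeldt and Shore \cite{HS}.

For our last application we return to first-order parts in the Weihrauch degrees. In general, a Weihrauch reduction says nothing about provability. For example, the assertion that a coloring with an infinite color class has an infinite color class is a tautology, yet as a problem it is equivalent to $\BWT_+$. For Ramsey-like statements, however, a reduction is enough, whatever axioms are needed to verify it.

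\begin{corollary}
Let $\PP$ be a true Ramsey-like statement, regarded as a problem. If $\BWT_+ \ured \fopart\PP$, then $\RCA_0 + \PP \vdash \BS^0_2$. Also, $\BWT_+ \nured \fopart\FS$.
\end{corollary}

\begin{proof}
Let $\PP$ be either a true Ramsey-like statement or $\FS$, and suppose that $\BWT_+ \ured \fopart\PP$. Since $\fopart\PP \ured \PP$ by \cite[Theorem 2.2]{DSY}, there are Turing functionals $\Phi$ and $\Psi$ such that the following hold for all $k$, $f$, $c$, and $H$.
\begin{itemize}
\item If $f$ is a function from $\N$ to $k$, then $\Phi(k,f)$ is total and is an instance of $\PP$.
\item If, in addition, $c = \Phi(k,f)$ and $H$ is a solution to $c$, then for every $t$ there is an $x > t$ such that $\Psi(k,f,H)(0)$ converges to $f(x)$.
\end{itemize}
Each is an implication between $\Pi^0_2$ formulas. So their universal closures are true $\forall\Pi^0_3$ sentences, and hold in $\MM$. If $\PP$ held in $\MM$, so would the infinite pigeonhole principle, and hence $\BS^0_2$. Thus $\PP$ fails in $\MM$. It follows that $\PP$ is not $\FS$, and Theorem \ref{thm:class} applies.
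\end{proof}

Our results locate the first-order part of $\RCA_0 + \FS^2$ strictly between $\mathsf{I}\Sigma_1$ and $\BS_2$. It is contained in $\BS_2$ by Hwang's theorem, since $\RT^2_2$ implies $\FS^2$ \cite{CGHJ}, and the containment is proper by Theorem \ref{thm:main}. It exceeds $\mathsf{I}\Sigma_1$ because Conidis and Slaman \cite{CS} showed that this is already true for the rainbow Ramsey theorem for pairs. We have not found an axiomatization, and we close by asking for one.

\begin{question}
Do the first-order parts of $\FS^2$, $\TS^2$, and $\TS^2_4$ over $\RCA_0$ have natural axiomatizations? Are they all the same?
\end{question}

\end{document}
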